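\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{asm}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\UU}{\mathbb U}
\newcommand{\VV}{\mathbb V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\hr}{\hat\rho}
\newcommand{\tr}{\tilde\rho}
\newcommand{\hP}{\hat\Pi}
\newcommand{\tP}{\tilde\Pi}
\newcommand{\Lra}{\Longrightarrow}

\begin{document}

\title[Weak quenched limits for the contact process]{Weak weak quenched limits for the edge of a one-dimensional contact process in a random environment}
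\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bramson, Durrett and Schonmann showed that a contact process on $\Z$ with random rates can survive while spreading at zero speed. We prove a limit theorem in this phase. Suppose that the infection rates are a large multiple of i.i.d.\ variables whose law has a power tail at zero, for instance uniform variables. Then the quenched law of the path of hitting times converges in distribution, as a random probability measure, to the law of a sum of exponentials with Poisson weights. Under the averaged measure the right edge converges to the inverse of a stable subordinator. For a wider class of environments, including two-valued ones, we show that the edge has an almost sure growth exponent. We also show that a single logarithmic moment decides whether the critical value is zero, positive and finite, or infinite.
\end{abstract}

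\maketitle

\section{Introduction and Notation}

The contact process in a random environment describes an infection spreading through an inhomogeneous medium. An \emph{environment} is a sequence $\w=\{(\delta_x,J_x)\}_{x\in\Z}$ of pairs of positive numbers. Given $\w$, an infected site $x$ recovers at rate $\delta_x$, and the infection is passed across the bond $\{x,x+1\}$, in either direction, at rate $J_x$. We refer to this bond as bond $x$. Let $\eta_t\subset\Z$ be the infected set at time $t$ when $\eta_0=\{0\}$, and let
\[
 r_t=\max\eta_t,\qquad T_x=\inf\{t: x\in\eta_t\},\qquad \cS=\{\eta_t\neq\emptyset\text{ for all }t\}
\]
be the right edge, the hitting times and the event of survival. The law $P_\w$ of the process in a fixed environment is the \emph{quenched} law. The environment has law $P$, and $\PP=\int P_\w\,P(d\w)$ is the \emph{averaged} law. We write $E_\w$ and $E_P$ for expectations under $P_\w$ and $P$. The following assumption is always in force.

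\begin{asm}\label{iid}
Under $P$, $\{\delta_x\}$ and $\{J_x\}$ are two independent i.i.d.\ sequences.
\end{asm}

Set
\begin{equation}\label{rhos}
 \rho_x=\frac{\delta_x}{J_x},\qquad \hr_x=4\rho_x(1+\rho_x).
\end{equation}

For constant supercritical rates the edge has a positive speed \cite{Du} and Gaussian fluctuations \cite{GP}. Linear growth persists when the rates are random but uniformly supercritical \cite{GM}. Bramson, Durrett and Schonmann \cite{BDS} found that in general it does not. There is an \emph{intermediate phase} in which the process survives but is held up by long subcritical stretches, so that $r_t$ grows sublinearly. This phase has been studied by simulations and scaling arguments, for example in \cite{CGM}. To our knowledge, however, no limit law for the edge has been proved in it, nor even the existence of a growth exponent, if one leaves aside degenerate environments in which some sites never recover.

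The conditions for survival were also incompletely understood. Liggett \cite{L91,L92} proved that the process dies out if $E_P[\log\rho_0]>0$, by bounding its two edges with random walks in a random environment (RWRE). In \cite{L92} he proved survival under a condition on the mean of a quadratic expression similar to $\hr_0$. Under the corresponding condition on the mean of its logarithm, he obtained the weaker conclusion that the edge of an infected half-line is unbounded. Newman and Volchan \cite{NV} considered a constant infection rate and bounded recovery rates, and proved survival at every infection rate when $uP(\log(1/\delta_0)>u)\to\infty$.

For a single RWRE the same slowdown is well understood. Kesten, Kozlov and Spitzer \cite{KKS} found the averaged stable limit laws. The quenched law of the hitting times has no deterministic limit, but it converges in distribution to a random probability measure \cite{PS13,DG,ESTZ}. Peterson and Samorodnitsky \cite{PS} call this a \emph{weak weak quenched limit}, and they prove it for entire paths. Their method is to replace the time needed to cross the $i$th block of the environment by $\beta_i\tau_i$, where $\beta_i$ is the quenched mean and the $\tau_i$ are independent exponential variables. The quenched law is then a fixed function of the point process of the $\beta_i$, which has a Poisson limit. The position of the walk is recovered by inverting the path. We carry out this program for the contact process.

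\subsection{Main Results}

Let $\theta_x=\theta_x(\w)$ be the probability that the process started from $\{x\}$ and confined to $[x,\infty)$ survives. Our first result is a logarithmic criterion for survival.

\begin{thm}\label{survival}
If $E_P[\log\hr_0]<0$, then $\theta_0>0$, $P$-a.s. In particular, let $J_x=\lambda\xi_x$, let $\lambda_c$ be the critical value of $\lambda$ for survival, and suppose that $m=E_P[\log(\delta_0/\xi_0)]$ exists in $[-\infty,\infty]$. Then $\lambda_c=0$ if $m=-\infty$, $0<\lambda_c<\infty$ if $m$ is finite, and $\lambda_c=\infty$ if $m=\infty$.
\end{thm}

The lower bounds on $\lambda_c$ are Liggett's. The case $m=-\infty$ contains the theorem of \cite{NV}.

The role of the Kesten--Kozlov--Spitzer exponent is played by
\begin{equation}\label{kappa}
 \kappa=\sup\{s\ge0: E_P[\theta_0^{-s}]<\infty\}.
\end{equation}

\begin{asm}\label{mom}
The variables $\delta_0$ and $J_0$ are bounded above, $E_P[\log\hr_0]<0$, and $E_P[J_0^{-t}]<\infty$ for some $t>\kappa\wedge1$.
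\end{asm}

The last condition is automatic when $J_0$ is bounded away from zero.

\begin{thm}\label{exponent}
Let Assumption \ref{mom} hold. Then $\kappa>0$ and, $\PP$-a.s.\ on $\cS$,
\[
 \lim_{t\to\infty}\frac{\log r_t}{\log t}=\kappa\wedge1 .
\]
\end{thm}

\begin{rem}
In the model of \cite{BDS}, $J_x\equiv1$ and $\delta_x$ takes two values $\delta'$ and $\delta''$, with probabilities $p$ and $1-p$. Assumption \ref{mom} holds once $\delta''$ is small enough. If also $p\delta'>1$, then $\kappa<1$ by \eqref{kbounds} below.
\end{rem}

For the limit theorem we consider the following environments.

\begin{asm}\label{power}
We have $\delta_x\equiv1$ and $J_x=\lambda\xi_x$, where $0<\xi_0\le1$ and $P(\xi_0\le x)\sim c_0x^a$ as $x\downarrow0$, for some $c_0>0$ and $a\in(0,1]$.
\end{asm}

Infection rates that are uniform on $(0,\lambda)$ correspond to $a=c_0=1$.

The limit is the one found in \cite{PS}. Let $D_\infty$ be the space of c\`adl\`ag functions on $[0,\infty)$ with the Skorohod $M_1$-topology. Let $\mathcal M_1(D_\infty)$ be the space of probability measures on it, with the topology of weak convergence. Let $\cN_\kappa=\{(x_i,s_i)\}$ be a Poisson process on $(0,\infty)\times[0,\infty)$ with intensity $\kappa x^{-\kappa-1}\,dx\,ds$, and let $\{\tau_i\}$ be an independent sequence of i.i.d.\ standard exponential variables. For $\kappa\in(0,1)$ put
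\begin{equation}\label{Z}
 Z(s)=\sum_{i:\,s_i\le s}x_i\tau_i,\qquad \cH(\cN_\kappa)=\text{the conditional law of $Z$ given }\cN_\kappa .
\end{equation}
For an unbounded non-decreasing path $f$ let $\mathfrak If(t)=\sup\{s:f(s)\le t\}$. Finally, let $P_\w^*=P_\w(\,\cdot\mid\cS)$.

\begin{thm}\label{main}
Let Assumption \ref{power} hold. There is a $\lambda_0$, depending only on the law of $\xi_0$, such that the following is true for $\lambda\ge\lambda_0$. Assumption \ref{mom} holds, $0<\kappa<a$, and there are constants $b_N$ such that the paths
\[
 \TT_N(s)=\frac{T_{\lfloor Ns\rfloor}}{b_N},\qquad \chi_N(s)=\frac{r_{b_Ns}}{N}
\]
satisfy, as $N\to\infty$,
\[
 P_\w^*(\TT_N\in\cdot\,)\Lra\cH(\cN_\kappa),\qquad
 P_\w^*(\chi_N\in\cdot\,)\Lra\cH(\cN_\kappa)\circ\mathfrak I^{-1}.
\]
Here $\Lra$ is convergence in distribution of $\mathcal M_1(D_\infty)$-valued random variables.
\end{thm}

Averaging gives the analogue of the theorem of \cite{KKS}.

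\begin{cor}\label{averaged}
In the setting of Theorem \ref{main}, under $\int P_\w^*\,P(d\w)$ the path $\TT_N$ converges weakly to a $\kappa$-stable subordinator, and $\chi_N$ converges weakly to its inverse. The sequence $b_N$ is regularly varying with index $1/\kappa$.
\end{cor}

\begin{proof}
If $g$ is bounded and continuous on $D_\infty$, then $\mu\mapsto\int g\,d\mu$ is bounded and continuous on $\mathcal M_1(D_\infty)$. Hence the averaged laws converge to those of $Z$ and $\mathfrak IZ$. The process $Z$ is a subordinator with L\'evy measure $\Gamma(1+\kappa)\kappa x^{-\kappa-1}dx$. Since $T_{\lfloor Ns\rfloor}/b_N$ converges in law to $s^{1/\kappa}Z(1)$ and $T_{\lfloor Ns\rfloor}/b_{\lfloor Ns\rfloor}$ converges in law to $Z(1)$, we have $b_{\lfloor Ns\rfloor}/b_N\to s^{1/\kappa}$.
\end{proof}

\begin{rem}
Theorems \ref{exponent} and \ref{main} do not reach down to the critical point. For environments with $J_0$ bounded away from zero we obtain the exponent but not the limit law. We also do not determine whether $b_N/N^{1/\kappa}$ converges.
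\end{rem}

For a RWRE the means $\beta_i$ are explicit series, and their tails come from Kesten's renewal theorem \cite{K73}. The edge of the contact process is not a Markov chain and there is no such formula. In Section \ref{env} we bound escape probabilities on both sides by expressions of RWRE type. Section \ref{growth} contains the proof of Theorem \ref{exponent}. In Section \ref{compare} we reduce Theorem \ref{main} to a proposition about one block. That proposition is proved in Sections \ref{trap} and \ref{ratio}. There we show that a deep trap contains many weak bonds at which its crossing rate factorizes, and we obtain regular variation by resampling these bonds.

Intervals of sites are intervals of integers. The constants $c,C>0$ may change from line to line.

\section{Random Environment}\label{env}

We use the graphical construction \cite{L99}. Site $x$ carries recovery marks at rate $\delta_x$, and bond $x$ carries arrows at rate $J_x$ in each direction. A \emph{path} moves forward in time, may follow arrows, and avoids recovery marks. The law of the construction is invariant under reversing time and all arrows. Two paths whose order is reversed during a common time interval must meet. Monotone events satisfy the Harris--FKG inequality.

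For $x\le y$ let $q(x,y)$ be the probability that the process started from $\{x\}$ and confined to $[x,y]$ ever infects $y$. Then $q(x,y)\downarrow\theta_x$ as $y\to\infty$. A \emph{crossing} of $D=[x,y]$ is a path in $D$ from $x$ to $y$, starting at any time $s\geq0$. Let $\sigma(D)$ be the first time at which a crossing is completed, and put
\[
 \beta(D)=E_\w[\sigma(D)],\qquad \beta_n=\beta([0,n]).
\]
Thus $\sigma(D)$ is the hitting time of $y$ when $x$ is kept infected forever. It increases with $D$. Finally, let $\tr_x=2\sqrt{\hr_x}$ and
\[
 \Pi_{x,y}=\prod_{k=x}^{y-1}\rho_k,\qquad \hP_{x,y}=\prod_{k=x}^{y-1}\hr_k,\qquad \tP_{x,y}=\prod_{k=x}^{y-1}\tr_k ,
\]
where empty products equal $1$.

\subsection{The rightmost infected site}

The first lemma is a form of Liggett's comparison with a RWRE.

\begin{lem}\label{upper}
Run the process in $[x,y]$ until it dies or infects $y$. For $x\le k<y$ let $g_k$ be the expected time during which its rightmost site is $k$. For any initial set, $\delta_kg_k\le\sum_{j=x}^k1/\Pi_{j,k}$. For the initial set $\{x\}$, $\delta_kg_k\le1/\Pi_{x,k}$. Moreover, $q(x,y)\le1/\Pi_{x,y}$.
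\end{lem}

\begin{proof}
The rightmost site moves from $k$ to $k+1$ at rate $J_k$, and it moves down or disappears at rate $\delta_k$. The process dies at most once, so $\delta_xg_x\le1$. The number of downward moves from $k+1$ is at most the number of moves from $k$ to $k+1$, plus one if the rightmost site starts above $k$. Hence $\delta_{k+1}g_{k+1}\le\delta_kg_k/\rho_k+1$, and the term $1$ is absent for the initial set $\{x\}$. Iterate, and note that for this initial set $q(x,y)=J_{y-1}g_{y-1}$.
\end{proof}

\begin{lem}\label{trials}
Let $x<y$.
\begin{enumerate}
\item Consider the process on $\Z$, or on an interval containing $[x,y]$, started to the left of $y$. A site in $(-\infty,x]$ may be kept infected. The expected time during which the rightmost site is $x$, before $y$ is infected, is at most $1/(J_xq(x+1,y))$.
\item $P_\w(\sigma([x,y])\le t)\le tJ_xq(x+1,y)$.
\end{enumerate}
\end{lem}

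\begin{proof}
(1) Each move of the rightmost site from $x$ to $x+1$ starts a process in $[x+1,y]$ from $\{x+1\}$. Given the past, this process reaches $y$ with probability $q(x+1,y)$. If it does, the rightmost site does not return to $x$ before $y$ is infected. So the expected number of such moves is at most $1/q(x+1,y)$. This number is $J_x$ times the expected time in question.

(2) After its last use of an arrow from $x$ to $x+1$, a crossing stays in $[x+1,y]$. The expected number of such arrows before time $t$ from whose tip $y$ is reached in $[x+1,y]$ is $tJ_xq(x+1,y)$.
\end{proof}

\subsection{Lower bounds on escape probabilities}

\begin{prop}\label{lower}
For every environment and all $x\le y$ the following hold.
\begin{enumerate}
\item The probability that $[x,y]$ contains no path from time $0$ to time $t$ is at most $t\delta_y\hP_{x,y}$.
\item $1/q(x,y)\le\sum_{k=x}^y\hP_{x,k}$.
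\item If $\delta\equiv1$, then $1/q(x,y)\le\sum_{k=x}^y\tP_{x,k}$.
\end{enumerate}
\end{prop}

The point of (3) is that $\tr_x$ is of order $\rho_x$, rather than $\rho_x^2$, when $\rho_x$ is large.

The proof turns the forward equations into a convolution inequality, in the spirit of Holley and Liggett \cite{HL}. The equations are closed by an inequality that was conjectured by Konno and proved by van den Berg, H\"aggstr\"om and Kahn.

\begin{thm}[\cite{BHK}]\label{konno}
Consider a nearest-neighbor contact process on $\Z$ or on an interval, with site-dependent rates and a deterministic initial set. Conditionally on $k\in\eta_t$, the variables $\{\mathbf 1_{\{i\notin\eta_t\}}:i<k\}\cup\{\mathbf 1_{\{j\in\eta_t\}}:j>k\}$ are positively associated. In particular, for $i\le k\le j$, the events $\{\eta_t\cap[i,k-1]=\emptyset\}$ and $\{\eta_t\cap[k+1,j]=\emptyset\}$ are conditionally negatively correlated.
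\end{thm}

\begin{proof}[Proof of Proposition \ref{lower}]
Run the process in $[x,y]$ from the fully infected state, allowing for the moment $\delta_y=0$. Let $\mu$ be its law at time $t$; this law is stochastically decreasing in $t$. For $x\le i\le k\le j\le y$ define
\begin{gather*}
 u_k=\mu(k\in\eta),\qquad A(i,k)=\mu(\eta\cap[i,k]=\{k\}),\qquad B(k,j)=\mu(\eta\cap[k,j]=\{k\}),\\
 F(i,j)=\sum_{k=i}^j\delta_k\,\mu(\eta\cap[i,j]=\{k\}).
\end{gather*}
Omitting terms that involve sites outside $[x,y]$, we have
\begin{equation}\label{forward}
 0\le\frac{d}{dt}\mu(\eta\cap[i,j]=\emptyset)=F(i,j)-J_{i-1}B(i-1,j)-J_jA(i,j+1).
\end{equation}
For $k<y$ we also have $0\ge du_k/dt\ge-\delta_ku_k+J_k(u_{k+1}-u_k)$, so that
\begin{equation}\label{neighbor}
 u_{k+1}\le(1+\rho_k)u_k .
\end{equation}
Theorem \ref{konno} gives
\begin{equation}\label{convol}
 F(i,j)\le\sum_{k=i}^j\delta_k\,A(i,k)\,B(k,j)/u_k .
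\end{equation}

Let $W_{i,j}=\prod_{k=i}^{j-1}\rho_k(1+\rho_k)$. Let $\mathsf c_m$ be the Catalan numbers, so that $\mathsf c_0=1$ and $\mathsf c_{m+1}=\sum_{k=0}^m\mathsf c_k\mathsf c_{m-k}\le4^m$. We claim that
\begin{equation}\label{Fbound}
 F(i,j)\le \mathsf c_{j-i+1}\,\delta_jW_{i,j}\,u_i .
\end{equation}
Suppose that this is known for all intervals shorter than $[i,j]$. Then for $i\le k\le j$,
\begin{equation}\label{AB}
 A(i,k)\le \mathsf c_{k-i}W_{i,k}\,u_i,\qquad \delta_kB(k,j)\le \mathsf c_{j-k}\,\delta_jW_{k,j}\,u_k .
\end{equation}
Indeed, the first bound is trivial for $k=i$, and otherwise follows from $A(i,k)\le F(i,k-1)/J_{k-1}$. The second is trivial for $k=j$, and otherwise follows from $\delta_kB(k,j)\le\rho_kF(k+1,j)$ and \eqref{neighbor}. Substituting \eqref{AB} in \eqref{convol} gives \eqref{Fbound}. So both \eqref{Fbound} and \eqref{AB} hold for all indices.

By \eqref{forward} and \eqref{Fbound}, $\frac d{dt}\mu(\eta=\emptyset)\le\delta_y\hP_{x,y}$. This proves (1).

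Now replace $\delta_y$ by $0$. Then $y$ is always infected, so $\sum_{k=x}^yA(x,k)=1$. By time reversal, $u_x\to q(x,y)$ as $t\to\infty$. Since $A(x,k)\le\hP_{x,k}u_x$ by \eqref{AB}, we obtain (2).

If all other recovery rates equal $1$, then for $k\le j<y$ we have $B(k,j)/u_k\le1\wedge\hP_{k,j}\le\hP_{k,j}^{1/2}$. Since $\rho_j\le\hr_j^{1/2}$, it follows from \eqref{forward} and \eqref{convol} that
\[
 A(x,j+1)\le\sum_{k=x}^jA(x,k)\,\hP_{k,j+1}^{1/2}.
\]
By induction $A(x,k)\le2^{k-x}\hP_{x,k}^{1/2}u_x=\tP_{x,k}u_x$, and (3) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{survival}]
If $E_P[\log\hr_0]<0$, then $1/\theta_0\le\sum_{k\ge0}\hP_{0,k}<\infty$ a.s.\ by the law of large numbers. If $m<\infty$, then $E_P[\log(1+\rho_0)]$ is finite and decreasing in $\lambda$, and
\[
 E_P[\log\hr_0]=\log4+m-\log\lambda+E_P[\log(1+\rho_0)] .
\]
This is negative for large $\lambda$, and for all $\lambda$ if $m=-\infty$. Liggett's extinction criterion $E_P[\log\rho_0]>0$ gives $\lambda_c\ge e^m$.
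\end{proof}

\subsection{Bounds on $\kappa$}

We have shown that $\sup_k\Pi_{0,k}\le1/\theta_0\le\sum_k\hP_{0,k}$. Hence for $0<s\le1$,
\begin{equation}\label{kbounds}
 E_P[\hr_0^s]<1\ \text{ implies }\ \kappa\ge s,\qquad E_P[\rho_0^s]>1\ \text{ implies }\ \kappa\le s .
\end{equation}
When $\delta\equiv1$ we may replace $\hr_0$ by $\tr_0$. Under Assumption \ref{mom}, $E_P[\hr_0^s]<1$ for all small $s>0$, and so $\kappa>0$.

Under Assumption \ref{power} we call bond $x$ \emph{weak} if $J_x\le\lambda^{-2}$, and \emph{ordinary} otherwise. We also put
\begin{equation}\label{Delta}
 \Delta=c_0a\lambda^{-a},\qquad s_1=a-8\Delta,\qquad s_2=a-\Delta/8 .
\end{equation}

\begin{lem}\label{moments}
Let Assumption \ref{power} hold and fix $K\ge1$. For all large $\lambda$,
\[
 E_P\bigl[\tr_0^{\,s_1}K^{\mathbf 1\{0\text{ is ordinary}\}}\bigr]<1,\qquad E_P[\tr_0^{\,s_2}]\le33,\qquad 0<s_1\le\kappa\le a-\Delta/2,
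\]
and Assumption \ref{mom} holds.
\end{lem}

\begin{proof}
We have $E_P[\xi_0^{-s}]\sim c_0a/(a-s)$ as $s\uparrow a$. Take $s=a-M\Delta$ with $M>0$ fixed, and let $\lambda\to\infty$. Then $\lambda^{-s}\sim\lambda^{-a}$, so $E_P[\rho_0^s]\to1/M$. Also $E_P[\rho_0^{s/2}]\to0$, and
\[
 E_P[\rho_0^s;\ 0\text{ is ordinary}]\le\lambda^{-s}E_P[\xi_0^{-a};\ \xi_0>\lambda^{-3}]=O(\lambda^{-a}\log\lambda).
\]
Since $\tr_0^s\le4(\rho_0^s+\rho_0^{s/2})$, the first two claims follow from the choices $M=8$ and $M=1/8$. The bounds on $\kappa$ follow from \eqref{kbounds} with $M=8$ and $M=1/2$. Finally, $E_P[\log\hr_0]\to-\infty$, and $E_P[J_0^{-t}]<\infty$ for $\kappa<t<a$.
\end{proof}

\section{The growth exponent}\label{growth}

Assumption \ref{mom} holds throughout this section. The proof of the first lemma is deferred to Appendix \ref{app}.

\begin{lem}\label{tail}
If $\kappa<1$, then $P(q(0,n)<e^{-u})=e^{-\kappa u+o(u)}$ as $u\to\infty$, uniformly in $n\ge u^{4/3}$.
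\end{lem}

Next we show that the edge never retreats far. Let
\[
 d=d_N=\lceil(\log N)^{3/2}\rceil,\qquad t_N=\exp\{(\log N)^{5/4}\},\qquad \bar r_t=\max_{s\le t}r_s .
\]
A \emph{pillar} in an interval is a path in that interval from time $0$ to time $t_N$. Let $G_N$ be the event that $[x-d,x]$ contains a pillar for every $x\in[0,N^2]$.

\begin{lem}\label{pillars}
\begin{enumerate}
\item $\PP(G_N^c)\le1/N$ for all large $N$.
\item On $\cS\cap G_N$ we have $r_t\ge(\bar r_t\wedge N^2)-d$ for all $t\le t_N$.
\item Let $0<s<\kappa\wedge1$. For $y\ge1$ and $t\le t_N$,
\[
 \PP(\cS\cap G_N\cap\{T_y>t\})\le C(y+d)\,t^{-s}.
\]
In particular, every $T_y$ with $y\geq1$ is a.s.\ finite on $\cS$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $s\in(0,1]$ with $E_P[\hr_0^s]<1$. By Proposition \ref{lower}(1), $\PP(G_N^c)\le CN^2t_N^s(E_P[\hr_0^s])^d$.

(2) Let $x=\bar r_t\wedge N^2$ and suppose that $r_t<x-d$. By time $t$ one path from the space-time origin has reached $x$, and another has reached a site to the left of $x-d$. Wherever the pillar in $[x-d,x]$ starts, one of these paths meets it. So the pillar is infected at time $t$, a contradiction.

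(3) On the event in question the edge stays in $[-d,y-1]$ until time $t$. By Lemma \ref{trials}(1), the quenched probability of this is at most $1\wedge t^{-1}\sum_{x=-d}^{y-1}1/(J_x\theta_{x+1})$. Bound this by the sum of the $s$th powers of the terms, and use the independence of $J_x$ and $\theta_{x+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exponent}]
Let $N$ run through the powers of $2$, and let $\e>0$ be small. By Lemma \ref{pillars} and the Borel--Cantelli lemma, a.s.\ on $\cS$ we have $T_N\le N^{\e+1/(\kappa\wedge1)}$ for large $N$. Since $J_0$ is bounded, $\bar r_t$ is dominated by a Poisson process, so $T_N\ge cN$ for large $N$.

Suppose that $\kappa<1$. Choose in $[1,N]$ at least $N/(\log N)^3$ disjoint intervals of length $\lceil(\log N)^2\rceil$. By Lemma \ref{tail}, each such interval $[x+1,y]$ independently satisfies $q(x+1,y)<N^{-(1-\e)/\kappa}$ with probability $N^{-1+\e+o(1)}$. So one of them does, except with probability $\exp(-N^{\e/2})$. In that case $P_\w(T_N\le N^{(1-2\e)/\kappa})\le CN^{-\e/\kappa}$ by Lemma \ref{trials}(2).

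By the Borel--Cantelli lemma and monotonicity, $\log T_n/\log n\to1/(\kappa\wedge1)$ along all integers $n$, a.s.\ on $\cS$. Hence $\log\bar r_t/\log t\to\kappa\wedge1$. Lemma \ref{pillars}(2), applied with $N/2\le t\le N$, gives $\bar r_t-r_t=O((\log t)^{3/2})$.
\end{proof}

\section{Comparison with sums of exponentials}\label{compare}

From here until the appendix, Assumption \ref{power} holds and $\lambda$ is large and fixed. Let
\[
 \psi_n(u)=P(\beta_n>e^u),\qquad w(D)=\int_0^\infty\bigl|P_\w(\sigma(D)>x\beta(D))-e^{-x}\bigr|\,dx\le2 .
\]
The quantile coupling gives a standard exponential variable $\tau$ with $E_\w|\sigma(D)-\beta(D)\tau|=\beta(D)w(D)$. All that we need to know about one block is contained in the following proposition.

\begin{prop}\label{block}
As $u\to\infty$, uniformly in $u^{3/2}\le n\le u^3$,
\begin{enumerate}
\item $\psi_n(u)=e^{-\kappa u+o(u)}$;
\item $\psi_n(u-b)/\psi_n(u)\to e^{\kappa b}$ for every $b>0$;
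\item $P(w([0,n])>\e\mid\beta_n>e^u)\to0$ for every $\e>0$.
\end{enumerate}
\end{prop}

We first deduce Theorem \ref{main} from it. The time that the edge needs to traverse a block of length $\ell$ will be bounded by crossing times of intervals of lengths $\ell$ and $\ell+d$. So we choose $\ell$ in such a way that $\beta_\ell$ and $\beta_{\ell+d}$ have the same tail.

\begin{lem}\label{length}
There are integers $\ell=\ell_N$ of order $(\log N)^{5/2}$ and numbers $b_N=N^{1/\kappa+o(1)}$ such that, for $n=\ell$ and for $n=\ell+d$, and for every $x>0$,
\begin{equation}\label{rv}
 \frac N\ell P(\beta_n>xb_N)\to x^{-\kappa},\qquad \frac N\ell E_P\Bigl[\frac{\beta_n}{b_N}\wedge x\Bigr]\to\frac{x^{1-\kappa}}{1-\kappa}.
\end{equation}
\end{lem}

\begin{proof}
Let $L=\lceil\log N\rceil$ and $n_i=(L+i)d$ for $0\le i\le L$. For fixed $\e>0$, Proposition \ref{block} applies to all these lengths and all $u\in[\e\log N,\e^{-1}\log N]$. Put
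\[
 v_i=\inf\{v:P(\beta_{n_i}>v)\le n_0/N\}.
\]
The $v_i$ are non-decreasing in $i$, and $v_i=N^{1/\kappa+o(1)}$ uniformly in $i$ by part (1). Thus $\log(v_L/v_0)=o(L)$, and we can choose $i=i_N<L$ with $v_{i+1}/v_i\to1$. By part (2) and monotonicity, $P(\beta_{n_j}>xv_j)\sim x^{-\kappa}n_0/N$, uniformly in $j$ and locally uniformly in $x>0$. The first limit in \eqref{rv} follows, with $\ell=n_i$ and $b_N=v_i(n_0/\ell)^{1/\kappa}$.

The second limit is the integral of the first. To justify the integration, fix $\kappa'\in(\kappa,1)$ and $0<\e<1/\kappa-1$. Iterating part (2) gives $P(\beta_n>yb_N)\le Cy^{-\kappa'}\ell/N$ for $N^\e/b_N\le y\le1$. Smaller values of $y$ contribute at most $N^{1+\e}/b_N\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The statements about Assumption \ref{mom} and $\kappa$ are in Lemma \ref{moments}. Let $x_k=d+k\ell$, and for $k\ge1$ let
\[
 D_k=[x_{k-1},x_k],\qquad D_k^+=[x_{k-1}-d,x_k].
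\]
The pairs $(\beta(D_k),w(D_k))$ are i.i.d.\ under $P$. Fix $R<\infty$. In sums and maxima below, $k$ is at most $\lceil RN/\ell\rceil+1$.

\emph{Step 1: the environment.} We claim that $b_N^{-1}\sum_k\beta(D_k^+)$ is tight and that, in $P$-probability,
\begin{equation}\label{errors}
 \frac1{b_N}\sum_k\bigl(\beta(D_k^+)-\beta(D_k)\bigr)\to0,\qquad \frac1{b_N}\sum_k\beta(D_k)w(D_k)\to0 .
\end{equation}
By \eqref{rv}, some $\beta(D_k^+)$ exceeds $xb_N$ with probability at most $Rx^{-\kappa}+o(1)$. Truncate all the means at $xb_N$. Then $b_N^{-1}\sum_k\beta(D_k^+)$ and $b_N^{-1}\sum_k\beta(D_k)$ have expectations with the same finite limit. As $\beta(D_k^+)\ge\beta(D_k)$, this gives tightness and the first limit.

In the second sum, the terms with $\beta(D_k)\le xb_N$ have total expectation at most $Cx^{1-\kappa}+o(1)$. By Proposition \ref{block}(3), the expected number of $k$ with $\beta(D_k)>xb_N$ and $w(D_k)>\e$ tends to $0$. The remaining terms add up to at most $\e$ times a tight sequence. Since $x$ and $\e$ are arbitrary, \eqref{errors} follows.

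\emph{Step 2: independent crossing times.} Let $\sigma_k$ and $\sigma_k^+$ be the crossing times of $D_k$ and $D_k^+$ in the graphical construction shifted by the stopping time $T_{x_{k-1}}$. If this time is infinite we use a fresh copy of the construction. A path from the origin to $x_k$ crosses $D_k$ after time $T_{x_{k-1}}$, so
\begin{equation}\label{sand1}
 T_{x_k}\ge T_{x_{k-1}}+\sigma_k .
\end{equation}
By \eqref{sand1} and the strong Markov property, under $P_\w$ the $\sigma_k$ are independent of each other and of $\{T_d<\infty\}$. Their laws are those of the $\sigma(D_k)$.

Suppose that $G_N$ occurs and that $T_{x_{k-1}}+\sigma_k^+\le t_N$. The path from the origin to $x_{k-1}$ meets the pillar in $[x_{k-1}-d,x_{k-1}]$, so this pillar is infected from time $T_{x_{k-1}}$ on. The crossing of $D_k^+$ meets the same pillar. Hence
\begin{equation}\label{sand2}
 T_{x_k}\le T_{x_{k-1}}+\sigma_k^+ .
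\end{equation}
By Lemma \ref{pillars}, $\mathbf 1_{\cS}T_d/b_N\to0$ in $\PP$-probability. By Step 1, $b_N^{-1}\sum_k\sigma_k^+$ is tight, and $b_N=o(t_N)$. So, by induction on $k$, \eqref{sand2} holds for all $k$ on $\cS$, outside an event of vanishing probability. Since $\sigma_k^+-\sigma_k$ is non-negative with quenched mean $\beta(D_k^+)-\beta(D_k)$, \eqref{errors} gives
\begin{equation}\label{close}
 \frac{\mathbf 1_{\cS}}{b_N}\max_{k\geq0}\Bigl|T_{x_k}-\sum_{i=1}^k\sigma_i\Bigr|\to0\quad\text{in $\PP$-probability.}
\end{equation}

\emph{Step 3: paths.} On non-negative non-decreasing paths we use the metric
\[
 \varrho(f,g)=\int_0^\infty e^{-s}\bigl(|f(s)-g(s)|\wedge1\bigr)\,ds .
\]
It metrizes convergence at the positive continuity points of the limit. When the limit vanishes at $0$, this implies $M_1$-convergence \cite[Corollary 12.5.1]{W}. By the continuous mapping theorem it is therefore enough to prove the first limit in the theorem for the topology of $\varrho$. Define
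\[
 \UU_N(s)=\frac1{b_N}\sum_{1\le i\le sN/\ell}\sigma_i,\qquad \VV_N(s)=\frac1{b_N}\sum_{1\le i\le sN/\ell}\beta(D_i)\tau_i,
\]
where the $\tau_i$ are independent standard exponentials, and $\tau_i$ is the quantile coupling of $\sigma_i$.

For $s\le R$ and $k=\lfloor sN/\ell\rfloor$, the difference $|\TT_N(s)-\UU_N(s)|$ is bounded on $\cS$ by the quantity in \eqref{close} plus $(\sigma_k+\sigma_{k+1})/b_N$, where $\sigma_0=0$. The integral of the last term over $[0,R]$ is at most $2(\ell/N)b_N^{-1}\sum_k\sigma_k$. As $R$ is arbitrary, $\varrho(\TT_N,\UU_N)\to0$ in $\PP$-probability on $\cS$. By \eqref{errors}, also $\varrho(\UU_N,\VV_N)\to0$ in $\PP$-probability.

The events $\{T_d<\infty\}$ decrease to $\cS$ up to a null set, and $P_\w(\cS)>0$ a.s. Since $\UU_N$ is independent of $\{T_d<\infty\}$, its laws under $P_\w^*$ and $P_\w$ are at total variation distance $o(1)$. Altogether, the Prohorov distance between $P_\w^*(\TT_N\in\cdot\,)$ and $P_\w(\VV_N\in\cdot\,)$ tends to $0$ in $P$-probability. By \cite[Theorem 3.1]{B} it remains to find the limit of the latter measure.

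\emph{Step 4: the Poisson limit.} Here we follow \cite[Section 5]{PS}. By \eqref{rv} and independence, the point process $\{(\beta(D_i)/b_N,\,i\ell/N)\}_{i\ge1}$ converges weakly to $\cN_\kappa$ \cite[Proposition 3.21]{R}. Fix $x>0$, and keep in $\VV_N$ and in $Z$ only the points with first coordinate greater than $x$. Realize the convergence of the point processes almost surely, and attach the same exponential variable to corresponding points. Then the truncated paths converge almost surely, and hence so do their conditional laws given the points.

By \eqref{rv}, the discarded part of $\VV_N(R)$ has averaged expectation at most $Cx^{1-\kappa}+o(1)$. The same bound holds for $Z(R)$. Letting $x\to0$ and using \cite[Theorem 3.2]{B}, we get $P_\w(\VV_N\in\cdot\,)\Lra\cH(\cN_\kappa)$.

\emph{Step 5: the edge.} We have $\mathfrak I\TT_N(s)=(\bar r_{b_Ns}+1)/N$. The map $\mathfrak I$ is continuous, from the $M_1$-topology to the locally uniform topology, at strictly increasing unbounded paths \cite[Corollary 13.6.4]{W}. Almost surely $\cH(\cN_\kappa)$ is carried by such paths. Therefore $P_\w^*(\mathfrak I\TT_N\in\cdot\,)\Lra\cH(\cN_\kappa)\circ\mathfrak I^{-1}$. In particular, $\bar r_{b_NR}\le N^2$ with probability tending to one. By Lemma \ref{pillars}, with probability tending to one we then have $|\chi_N-\mathfrak I\TT_N|\le(d+1)/N$ on $[0,R]$. This proves the second limit.
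\end{proof}

\section{Crossing a deep trap}\label{trap}

In this section and the next, $u$ is large, $u^{3/2}\le n\le u^3$, and all estimates are uniform in $n$. We put
\[
 h=e^{u/4000}.
\]
By Lemma \ref{trials} and Proposition \ref{lower}(3),
\begin{equation}\label{betabounds}
 \frac1{2\lambda q(1,n)}\le\beta_n\le\sum_{x=0}^{n-1}\frac1{J_xq(x+1,n)}\le\sum_{0\le x<y\le n}\tP_{x,y}.
\end{equation}

\subsection{The shape of a deep trap}

Let $y_1$ be the least $y\le n$ such that $\tP_{x,y}\ge h^{20}$ for some $x\in[0,y]$. Let $y_2$ be the greatest $x\ge0$ such that $\tP_{x,y}\ge h^{20}$ for some $y\in[x,n]$. We call the environment \emph{good} if $y_1$ and $y_2$ exist and there are $y_0\in[0,y_1]$ and $y_3\in[y_2,n]$ such that
\begin{enumerate}
\item[(G1)] $\tP_{x,y}\le h$ whenever $[x,y]\subset[0,y_0]$ or $[x,y]\subset[y_3,n]$;
\item[(G2)] $\tP_{y_0,y_1}\ge h^{20}$ and $\tP_{y_2,y_3}\ge h^{20}$;
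\item[(G3)] $[y_0,y_3]$ contains at most $\Delta u/320$ ordinary bonds;
\item[(G4)] $y_2-y_1\ge\Delta u/40$.
\end{enumerate}
In a good environment we fix the lexicographically first such pair $(y_0,y_3)$.

\begin{lem}\label{good}
For large $u$, $P(\beta_n>e^u/n\text{ and $\w$ is not good})\le e^{-(\kappa+\Delta/6)u}$.
\end{lem}

\begin{proof}
We use Lemma \ref{moments} with $K=e^{2880}$. Suppose that $\beta_n>e^u/n$. As a candidate we take an interval $[y_0,y_3]\subset[0,n]$ that maximizes $\tP_{y_0,y_3}$. By \eqref{betabounds}, $\tP_{y_0,y_3}\ge e^u/n^3$.

If (G1) fails, there are two intervals with no bond in common whose products are at least $e^u/n^3$ and $h$. By Markov's inequality with exponent $s_1$, this has probability at most $n^Ce^{-s_1(1+1/4000)u}$. For large $\lambda$ we have $s_1(1+1/4000)>a$.

If (G3) fails, Markov's inequality for $\tP^{s_1}K^{\#\text{ordinary bonds}}$ bounds the probability by
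\[
 n^Ce^{-s_1u}K^{-\Delta u/320}=n^Ce^{-(a+\Delta)u}.
\]

Now suppose that (G1) holds. Then $y_0<y_1\le y_3$ and $y_0\le y_2<y_3$. By maximality, $\tP_{y_0,y_1}\ge\tP_{x,y_1}$ for all $x\in[0,y_1]$, and similarly on the right. This gives (G2). We must have $y_1-1\le y_2$, for otherwise $\tP_{y_0,y_1-1}$ and $\tP_{y_1-1,y_3}$ would both be less than $h^{20}$.

So if (G4) fails, the points $y_1-1$ and $y_2+1$ cut $[y_0,y_3]$ into three intervals. The outer two have products less than $h^{20}$, and the middle one has at most $\Delta u/40+2$ bonds. For any fixed interval,
\[
 E_P[\tP^{s_2};\ \tP<h^{20}]\le h^{20(s_2-s_1)}E_P[\tP^{s_1}]\le h^{160\Delta}.
\]
Sum over the four endpoints and use Markov's inequality with exponent $s_2$. The probability of this case is at most
\[
 n^Ce^{-s_2u}\,h^{320\Delta}\,33^{\Delta u/40+2}\le Cn^Ce^{-(a-0.3\Delta)u},
\]
because $\frac18+\frac{320}{4000}+\frac{\log33}{40}<0.3$. Since $\kappa+\Delta/6\le a-\Delta/3$, the lemma follows.
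\end{proof}

In a good environment, a weak bond $z$ with $y_1\le z<y_2$ is called a \emph{bottleneck} if the following holds. In every run of bonds $\{z+1,\dots,z+k\}$ or $\{z-k,\dots,z-1\}$ inside $[y_0,y_3]$, at most half of the bonds are ordinary. We have
\begin{equation}\label{count}
 \#\{\text{bottlenecks}\}\ge\Delta u/160 .
\end{equation}
To see this, consider the bonds $z$ that violate the condition on the right. Selecting runs greedily from the left, we cover the corresponding bonds $z+1$ by disjoint runs in which more than half of the bonds are ordinary. By (G3) there are at most $2\Delta u/320$ such $z$. The same bound holds on the left. Allowing also for $z$ itself to be ordinary, we discard at most $5\Delta u/320$ bonds, and \eqref{count} follows from (G4).

\subsection{The crossing rate}

For a bottleneck $z$ let $I_-=[0,z]$ and $I_+=[z+1,n]$. Let $q_+=q(z+1,n)$, and let $q_-$ be the probability that the process in $I_-$ started from $\{z\}$ infects $0$. Neither $q_-$ nor $q_+$ depends on $J_z$.

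\begin{lem}\label{rate}
Let $0<\e<1/100$. The following holds for all large $u$. Suppose that $\w$ is good, that $J_x\ge e^{-u^2}$ for $0\le x<n$, and that $z$ is a bottleneck with $J_z\le\e$. Then
\[
 \bigl|\log(\beta_nJ_zq_-q_+)\bigr|\le5\e\qquad\text{and}\qquad w([0,n])\le12\e .
\]
\end{lem}

\begin{proof}
Write $J=J_z$, $\gamma=Jq_-q_+$ and $\sigma=\sigma([0,n])$. The terms $o(1)$ below are uniform in $\w$ and $z$. By reflection and time reversal, each estimate for the process in $I_+$ has a counterpart for paths traced backwards in $I_-$.

\emph{Step 1: one side of the bottleneck.} For large $\lambda$, a weak bond satisfies $J_x\le\tr_x^{-1/2}$ and an ordinary bond satisfies $J_x\le\lambda^3\tr_x^{-1/2}$. Also $\lambda^{3\Delta u/320}\le h$, since $\Delta\log\lambda\to0$. By (G3), $1/\Pi_{x,y}\le h$ for all $[x,y]\subset[y_0,y_3]$. By (G2) and (G3), $1/\Pi_{y_2,y_3}\le h^{-9}$. Lemma \ref{upper} now gives
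\begin{equation}\label{exit}
 q_+\le q(z+1,y_3)\le h^{-8}.
\end{equation}
For a lower bound, the infection passes each bond at the first attempt with probability $J_x/(1+J_x)$. Hence
\begin{equation}\label{gamma}
 e^{-2u^5}\le\gamma\le h^{-16}.
\end{equation}

Since $z$ is a bottleneck, $1/\Pi_{z+1,z+1+k}\le\lambda^{-k/2}$ as long as $z+1+k\le y_3$. By Lemma \ref{upper}, the process in $I_+$ started from $\{z+1\}$ dies or reaches $y_3$ in expected time at most $2$. Let $p(s)$ be the probability that this process is alive at time $s$ or has reached $n$ by then. Using \eqref{exit} we get
\begin{equation}\label{chi}
 \int_0^{2h^7}p(s)\,ds\le2+2h^7h^{-8}\le3 .
\end{equation}

Now start the process in $I_+$ from any set, and say that it is \emph{resolved} once it has died or reached $n$. By Lemma \ref{trials}(1), Proposition \ref{lower}(3) and (G1), its rightmost site spends expected time at most $n^2h$ in $[y_3,n-1]$ before resolution. Downward moves occur at rate $1$, so the expected number of sojourns of the rightmost site in $[z+1,y_3-1]$ is at most $1+n^2h$. By Lemma \ref{upper}, each sojourn has conditional mean at most $n^2h$. So the expected resolution time is at most $h^3/3$, and the Markov property gives
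\begin{equation}\label{resolve}
 P_\w(\text{not resolved by time }h^4)\le e^{-h}.
\end{equation}

\emph{Step 2: short times.} Let $t=h^7$. We claim that
\begin{equation}\label{short}
 P_\w(\sigma\le t)\ge(1-4\e)\gamma t,\qquad P_\w(\sigma\le t+h^6)\le(1+\e/2)\gamma t .
\end{equation}

Cut a crossing at its uses of bond $z$. It consists of a path from $0$ to $z$ in $I_-$, an arrow from $z$ to $z+1$, some number $k\ge0$ of loops, and a path from $z+1$ to $n$ in $I_+$. Here a \emph{loop} consists of a path from $z+1$ to $z+1$ in $I_+$, an arrow to $z$, a path from $z$ to $z$ in $I_-$, and an arrow to $z+1$. Given the times of the arrows, these paths use disjoint time intervals. We compute the expected number of such sequences of arrows by the Mecke formula. By \eqref{chi} each loop contributes a factor of at most $9J^2$, so
\[
 P_\w(\sigma\le t+h^6)\le(t+h^6)\,q_-Jq_+\sum_{k\ge0}(9J^2)^k .
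\]
This gives the second bound in \eqref{short}.

For the first bound, let $\Lambda_-$ be the set of $s\in[0,t]$ such that a path in $I_-$ leads from $\{0\}\times[0,s]$ to $(z,s)$. Let $\Lambda_+$ be the set of $s\in[0,t]$ such that a path in $I_+$ leads from $(z+1,s)$ to $\{n\}\times[s,t]$. The two sets and the arrows on bond $z$ are independent. If $M$ is the Lebesgue measure of $\Lambda_-\cap\Lambda_+$, then
\[
 P_\w(\sigma\le t)\ge E_\w[1-e^{-JM}]\ge JE_\w[M]-\tfrac12J^2E_\w[M^2].
\]
By \eqref{resolve} and \eqref{gamma},
\[
 E_\w[M]\ge(t-2h^4)(q_--e^{-h})(q_+-e^{-h})=(1-o(1))\,tq_-q_+ .
\]
Suppose that $s<s'$ both belong to $\Lambda_+$. Then at time $s'$ the process started from $(z+1,s)$ is alive or has reached $n$. This event is independent of $\{s'\in\Lambda_+\}$, so $P_\w(s,s'\in\Lambda_+)\le p(s'-s)q_+$. Also $P_\w(s,s'\in\Lambda_-)\le q_-$. By \eqref{chi}, $E_\w[M^2]\le6tq_-q_+$, and \eqref{short} is proved.

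\emph{Step 3: long times.} Crossings in disjoint time intervals are independent, and $\gamma t\le h^{-9}$. So \eqref{short} gives, uniformly in $x\ge0$,
\begin{equation}\label{up}
 P_\w(\gamma\sigma>x)\le(1+o(1))\,e^{-(1-4\e)x}.
\end{equation}

For the opposite bound let $x\le u$ and $t'=x/\gamma\le e^{3u^5}$. We exclude the following two events.
\begin{itemize}
\item For some site $y$ and some $s\in h^4\Z\cap[0,t']$, either $y\in I_+$ and the process in $I_+$ from $(y,s)$ is not resolved within time $h^4$, or $y\in I_-$, $s>0$ and the backward process in $I_-$ from $(y,s)$ is not resolved within time $h^4$.
\item Some arrow from $z$ to $z+1$ before time $t'$ is followed by $\lceil h\rceil$ loops, all of whose constituent paths last at most $2h^4$.
\end{itemize}
By \eqref{resolve} and the first moment bound of Step 2, their total probability is at most $Cn(t'+1)e^{-h}=o(1)$.

Outside these events, suppose that a path starts at $(z+1,s)$ and stays in $I_+$ until time $s+2h^4\le t'$. Then $(z+1,s)$ is joined to $n$ in $I_+$ by time $s+2h^4$. The reversed statement holds in $I_-$.

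Take a crossing completed by time $t'$ and cut it at bond $z$ as before. Call a piece long if it lasts more than $2h^4$. Take the first piece in $I_+$ that is long or final. Replace it, and everything after it, by a path to $n$ that is not long. Then take the last earlier piece in $I_-$ that is long or initial. Replace it, and everything before it, by a path from $0$ that is not long. The new crossing has no long pieces and fewer than $\lceil h\rceil$ loops, so it lasts at most $h^6$. It is therefore contained in one of the time intervals $[jt,(j+1)t+h^6]$ with $0\le j\le t'/t$. By the Harris--FKG inequality and \eqref{short},
\begin{equation}\label{down}
 P_\w(\gamma\sigma>x)\ge\bigl(1-(1+\e/2)\gamma t\bigr)^{t'/t+1}-o(1)\ge e^{-(1+\e)x}-o(1).
\end{equation}

Integrating \eqref{up} and \eqref{down} gives $1-2\e\le\gamma\beta_n\le1+5\e$. It also gives $\int_0^\infty|P_\w(\gamma\sigma>x)-e^{-x}|\,dx\le6\e$. Replacing $\gamma\sigma$ by $\sigma/\beta_n$ changes this integral by at most $|\gamma\beta_n-1|$, and the lemma follows.
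\end{proof}

\section{Regular variation of the mean crossing time}\label{ratio}

We now prove Proposition \ref{block}. The idea of deriving a ratio limit from a logarithmic estimate by local modifications goes back to Kesten's work on self-avoiding walks \cite{K63}. Here we modify the values of bottleneck bonds.

\begin{proof}[Proof of Proposition \ref{block}]
By \eqref{betabounds} and the definition of $\kappa$,
\begin{equation}\label{betamom}
 E_P[\beta_n^s]\le nE_P[J_0^{-s}]E_P[\theta_0^{-s}]\le C_sn,\qquad 0<s<\kappa .
\end{equation}
This gives the upper bound in (1). The lower bound follows from \eqref{betabounds} and Lemma \ref{tail}.

\emph{Step 1: active bonds.} Write $\xi_x$ as the quantile transform of a uniform variable $U_x$, with the $U_x$ independent. By Assumption \ref{power}, $\xi_x\sim(U_x/c_0)^{1/a}$ as $U_x\to0$. Fix $0<\e<\min(\lambda^{-2},1/100)$. Choose $p>0$ so small that $U_x\le p$ implies
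\[
 J_x\le\e\qquad\text{and}\qquad\bigl|\log\xi_x-a^{-1}\log(U_x/c_0)\bigr|\le\e .
\]
Call a bottleneck $z$ \emph{active} if $U_z\le p$, and in that case put $Y_z=a^{-1}\log(p/U_z)$. Let $m$ be the number of active bonds, and define the events
\[
 H=\{\w\text{ is good},\ m\ge p\Delta u/320\},\qquad H'=\{J_x\ge e^{-u^2}\text{ for }0\le x<n\}.
\]

For $i<j$ the event $\{y_1=i,\,y_2=j\}$ depends only on the bonds outside $[i,j]$. On this event, reveal the $U_x$ for the bonds outside $[i,j]$, and reveal which bonds inside are weak. This determines whether $\w$ is good. If it is, it also determines $y_0$, $y_3$ and the set of bottlenecks. The variables $U_x$ inside $[i,j]$ remain independent.

By \eqref{count}, in a good environment $m$ conditionally dominates a binomial variable with $\lceil\Delta u/160\rceil$ trials and success probability $p$. So the event $\{m<p\Delta u/320\}$ has conditional probability $o(1)$. This event is increasing in the $U_x$, while $\beta_n$ is decreasing in them. By Harris' inequality,
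\[
 P(\beta_n>e^v,\ \w\text{ is good},\ H^c)=o(\psi_n(v)).
\]
Moreover, $H'$ fails with probability at most $Cne^{-au^2}$. Together with Lemma \ref{good} and part (1), this gives
\begin{equation}\label{typical}
 P(H\cap H'\mid\beta_n>e^{u-b})\to1\qquad\text{for every fixed }b\ge0 .
\end{equation}
On $H\cap H'$ we have $w([0,n])\le12\e$ by Lemma \ref{rate}. As $\e$ is arbitrarily small, this proves (3).

Now reveal in addition the set of active bonds, and the $U_x$ for all other bonds. Call the resulting $\sigma$-field $\cG$. Then $H\in\cG$, and on $H$ the $Y_z$ are, given $\cG$, i.i.d.\ exponential variables with rate $a$. Changing one $Y_z$ changes neither the information in $\cG$ nor the numbers $q_\pm$ attached to $z$. So Lemma \ref{rate} gives the following, provided that both environments belong to $H\cap H'$:
\begin{equation}\label{additive}
 \text{increasing one $Y_z$ by $y$ increases $\log\beta_n$ by an amount in }[y-12\e,\,y+12\e].
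\end{equation}

\emph{Step 2: the active bonds in a deep trap.} Fix $b>12\e$. Let $\Phi$ be the proportion of active bonds with $Y_z>b$, and let $\varphi=e^{-(a-\kappa)b}$. Let $H''$ be the event that $\varphi e^{-27\e}\le\Phi\le\varphi e^{27\e}$. We claim that
\begin{equation}\label{empirical}
 P(H\cap H''\mid\beta_n>e^u)\to1 .
\end{equation}

Take $s\in(0,\kappa)$ with $(\kappa-s)b\le\e$. Let $Q$ be the probability measure whose density with respect to $P$ is proportional to $\beta_n^s\mathbf 1_{H\cap H'}$. Under $Q$, condition on $\cG$ and on all the $Y$'s except $Y_z$. Then $Y_z$ ranges over an interval that starts at $0$ and has length of order $u^2$. By \eqref{additive}, its density there is proportional to $e^{-(a-s)y}g(y)$ for some function $g$ with $|\log g|\le12\e$. So for large $u$ the conditional probability of $\{Y_z>b\}$ lies between $\varphi e^{-26\e}$ and $\varphi e^{26\e}$.

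Given $\cG$, the count $m\Phi$ is therefore stochastically bounded above and below by binomial variables with $m\ge p\Delta u/320$ trials. Hoeffding's inequality shows that $H''$ fails with $Q$-probability at most $2e^{-c_1u}$, where $c_1>0$ does not depend on $s$. By \eqref{betamom},
\[
 P\bigl(\beta_n>e^u,\ (H\cap H')\setminus H''\bigr)\le e^{-su}E_P[\beta_n^s]\cdot2e^{-c_1u}\le 2C_sne^{-(s+c_1)u}.
\]
Choose $s>\kappa-c_1$. By part (1) the right side is $o(\psi_n(u))$, and \eqref{empirical} follows from \eqref{typical}.

\emph{Step 3: the ratio.} Let $\beta_n^{(z)}$ be the value of $\beta_n$ after $Y_z$ is increased by $b$. Since the exponential law is memoryless,
\[
 E_P[\Phi;\ \beta_n>e^u,\ H]=e^{-ab}E_P\Bigl[\frac1m\sum_{z\text{ active}}\mathbf 1\{\beta_n^{(z)}>e^u\};\ H\Bigr].
\]
By \eqref{empirical}, the left side lies between $(1-o(1))\varphi e^{-27\e}\psi_n(u)$ and $(1+o(1))\varphi e^{27\e}\psi_n(u)$.

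On the right side we may apply \eqref{additive} unless some $J_x$ is less than $e^{-u^2/2}$, and this has probability $o(\psi_n(u))$. By \eqref{typical}, the right side therefore lies between $(1-o(1))e^{-ab}\psi_n(u-b+12\e)$ and $(1+o(1))e^{-ab}\psi_n(u-b-12\e)$. Since $\varphi e^{ab}=e^{\kappa b}$, we conclude that
\[
 \limsup_{u\to\infty}\frac{\psi_n(u-b+12\e)}{\psi_n(u)}\le e^{\kappa b+27\e},\qquad
 \liminf_{u\to\infty}\frac{\psi_n(u-b-12\e)}{\psi_n(u)}\ge e^{\kappa b-27\e}.
\]
Replace $b$ by $b+12\e$ in the first bound and by $b-12\e$ in the second, and let $\e\to0$. This proves (2).
\end{proof}

\appendix

\section{The tail of the escape probability}\label{app}

\begin{proof}[Proof of Lemma \ref{tail}]
Let $f(x,y)=-\log q(x,y)$ and $f(x,\infty)=-\log\theta_x$. Then $f(x,y)$ is non-decreasing in $y$ and depends only on $(\delta_k,J_k)$ for $x\le k<y$. Also $f(x,x+1)=\log(1+\rho_x)$. By the strong Markov property and monotonicity,
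\[
 f(x,z)\le f(x,y)+f(y,z),\qquad x\le y\le z\le\infty .
\]
The upper bound in the lemma follows from \eqref{kappa} and Markov's inequality.

For the lower bound we first show that
\begin{equation}\label{local}
 P\bigl(f(0,\infty)>f(0,n)+\log(n+2)\bigr)\le Ce^{-cn}.
\end{equation}
Let $j$ maximize $\hP_{0,j}$ over $[0,n]$. By Proposition \ref{lower}(2), $1/\theta_j\le n+1+\sum_{k>n}\hP_{0,k}$. Since $E_P[\hr_0^s]<1$ for some $s\in(0,1]$, the last sum exceeds $1$ with probability at most $Ce^{-cn}$. As $f(0,\infty)\le f(0,n)+f(j,\infty)$, this gives \eqref{local}. So it is enough to prove that
\begin{equation}\label{goal}
 P(f(0,\infty)>u)\ge e^{-\kappa u+o(u)}.
\end{equation}

Let $\nu=\inf\{y:f(0,y)>u\}$, so that the event in \eqref{goal} is $\{\nu<\infty\}$. Let $X=f(0,\nu)$ on this event, and $X=-\infty$ otherwise. By Assumption \ref{mom} there is a $t>\kappa$ with $E_P[\rho_0^t]<\infty$. We claim that
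\begin{equation}\label{atleast}
 E_P[e^{sX}]\ge1\qquad\text{for all }s\in(\kappa,t).
\end{equation}
The numbers $M_k=E_P[e^{sf(0,k)}]$ are finite. If $\nu>k$ then $f(0,k)\le u$, and otherwise $f(0,k)\le X+f(\nu,\nu+k)$. The environment from $\nu$ onwards is independent of the environment before $\nu$, so $M_k\le e^{su}+E_P[e^{sX}]M_k$. If \eqref{atleast} failed, $M_k$ would be bounded. Then $E_P[\theta_0^{-s}]$ would be finite, contrary to $s>\kappa$.

It remains to control the overshoot. Fix $\alpha>0$. Take $s=\kappa+\e$, with $\e\in(0,\kappa)$ so small that $2\e<(t-s)\alpha$. Let $v\ge(1+\alpha)u$ and $k=\lceil v^{3/2}\rceil$. If $X>v$ and $\nu>k$, then $f(0,\infty)-f(0,k)>v-u$. For large $u$ this has probability at most $Ce^{-ck}$, by \eqref{local}. If $X>v$ and $\nu=y\le k$, then
\[
 f(0,y-1)\le u\qquad\text{and}\qquad f(0,y-1)+\log(1+\rho_{y-1})>v .
\]
For each $y$ this has probability at most
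\[
 e^{-tv}E_P[(1+\rho_0)^t]\,e^{(t-\kappa+\e)u}E_P[\theta_0^{-(\kappa-\e)}].
\]
Therefore
\[
 e^{sv}P(X>v)\le Ce^{sv-cv^{3/2}}+Cv^{3/2}e^{-(t-s)(v-u)+2\e u}.
\]
Summing over $v=(1+\alpha)u+i$, $i\ge0$, shows that $E_P[e^{sX};X>(1+\alpha)u]\to0$. By \eqref{atleast}, $P(\nu<\infty)\ge\frac12e^{-s(1+\alpha)u}$ for large $u$. Letting $\e\to0$ and then $\alpha\to0$ proves \eqref{goal}.
\end{proof}

\begin{thebibliography}{ESTZ13}

\bibitem[BDS91]{BDS}
M.~Bramson, R.~Durrett and R.~H. Schonmann.
The contact process in a random environment.
\emph{Ann. Probab.} 19:960--983, 1991.

\bibitem[BHK06]{BHK}
J.~van den Berg, O.~H\"aggstr\"om and J.~Kahn.
Proof of a conjecture of N.~Konno for the 1D contact process.
In \emph{Dynamics \& Stochastics}, IMS Lecture Notes Monogr. Ser. 48, pages 16--23, 2006.

\bibitem[Bil99]{B}
P.~Billingsley.
\emph{Convergence of Probability Measures}. Wiley, second edition, 1999.

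\bibitem[CGM98]{CGM}
R.~Cafiero, A.~Gabrielli and M.~A. Mu\~noz.
Disordered one-dimensional contact process.
\emph{Phys. Rev. E} 57:5060--5068, 1998.

\bibitem[DG12]{DG}
D.~Dolgopyat and I.~Goldsheid.
Quenched limit theorems for nearest neighbour random walks in 1D random environment.
\emph{Comm. Math. Phys.} 315:241--277, 2012.

\bibitem[Dur80]{Du}
R.~Durrett.
On the growth of one dimensional contact processes.
\emph{Ann. Probab.} 8:890--907, 1980.

\bibitem[ESTZ13]{ESTZ}
N.~Enriquez, C.~Sabot, L.~Tournier and O.~Zindy.
Quenched limits for the fluctuations of transient random walks in random environment on $\Z$.
\emph{Ann. Appl. Probab.} 23:1148--1187, 2013.

\bibitem[GM12]{GM}
O.~Garet and R.~Marchand.
Asymptotic shape for the contact process in random environment.
\emph{Ann. Appl. Probab.} 22:1362--1410, 2012.

\bibitem[GP87]{GP}
A.~Galves and E.~Presutti.
Edge fluctuations for the one dimensional supercritical contact process.
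\emph{Ann. Probab.} 15:1131--1145, 1987.

\bibitem[HL78]{HL}
R.~Holley and T.~M. Liggett.
The survival of contact processes.
\emph{Ann. Probab.} 6:198--206, 1978.

\bibitem[Kes63]{K63}
H.~Kesten.
On the number of self-avoiding walks.
\emph{J. Math. Phys.} 4:960--969, 1963.

\bibitem[Kes73]{K73}
H.~Kesten.
Random difference equations and renewal theory for products of random matrices.
\emph{Acta Math.} 131:207--248, 1973.

\bibitem[KKS75]{KKS}
H.~Kesten, M.~V. Kozlov and F.~Spitzer.
A limit law for random walk in a random environment.
\emph{Compositio Math.} 30:145--168, 1975.

\bibitem[Lig91]{L91}
T.~M. Liggett.
Spatially inhomogeneous contact processes.
In \emph{Spatial Stochastic Processes}, pages 105--140. Birkh\"auser, 1991.

\bibitem[Lig92]{L92}
T.~M. Liggett.
The survival of one-dimensional contact processes in random environments.
\emph{Ann. Probab.} 20:696--723, 1992.

\bibitem[Lig99]{L99}
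T.~M. Liggett.
\emph{Stochastic Interacting Systems: Contact, Voter and Exclusion Processes}. Springer, 1999.

\bibitem[NV96]{NV}
C.~M. Newman and S.~B. Volchan.
Persistent survival of one-dimensional contact processes in random environments.
\emph{Ann. Probab.} 24:411--421, 1996.

\bibitem[PS12]{PS}
J.~Peterson and G.~Samorodnitsky.
Weak weak quenched limits for the path-valued processes of hitting times and positions of a transient, one-dimensional random walk in a random environment.
\emph{ALEA} 9:531--569, 2012. arXiv:1112.3919.

\bibitem[PS13]{PS13}
J.~Peterson and G.~Samorodnitsky.
Weak quenched limiting distributions for transient one-dimensional random walk in a random environment.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 49:722--752, 2013.

\bibitem[Res08]{R}
S.~I. Resnick.
\emph{Extreme Values, Regular Variation and Point Processes}. Springer, 2008.

\bibitem[Whi02]{W}
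W.~Whitt.
\emph{Stochastic-Process Limits}. Springer, 2002.

\end{thebibliography}

\end{document}
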